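\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}[rem]{Definition}
\theoremstyle{plain}
\newtheorem{prop}[rem]{Proposition}
\newtheorem{lemma}[rem]{Lemma}
\newtheorem{thm}[rem]{Theorem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dual}{\mathrm{dual}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\longto}[1][]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title[A normal form for special instantons]{A normal form for special instanton bundles on $\bbP^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffmann proved that the Spindler--Trautmann moduli space of special instanton bundles on $\bbP^{2n+1}$ is rational.
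We give a short elementary proof, uniform in $n$ and in the quantum number. It puts the linear algebra data
of a general special instanton into a normal form, from which independent parameters can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles on $\bbP^3$ arose as the algebraic counterpart of self-dual Yang--Mills fields on the four-sphere \cite{ADHM}.
Their analogues of rank $2n$ on $\bbP^{2n+1}$ were defined by Okonek and Spindler \cite{OS}.
Among these, Spindler and Trautmann \cite{ST} singled out the special instanton bundles, and described their moduli space
as an open part of a Grassmannian bundle over a homogeneous variety $X_n$.

This moduli space is rational. The result is due to Hirschowitz and Narasimhan \cite{HN} for $n=1$, and to Hoffmann \cite[Theorem 4.9]{H} in general.
Hoffmann first treats $X_n$. For $n \geq 2$, he shows that $\PGL_2$ acts almost freely on a certain Grassmannian, by estimating the fixed locus of
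each conjugacy class. The no-name lemma and the slice lemma then reduce the problem to the invariants of two $2 \times 2$ matrices.
The case $n=1$ has a separate reduction. Finally, he passes from $X_n$ to the Grassmannian bundle, which need not be Zariski-locally trivial,
by a result on Severi--Brauer varieties from \cite{HN}. We know of no other proof for general $n$; the later rationality results in \cite{CHMS}
concern different families of instantons.

The present paper proves the same statement, Theorem \ref{mainthm}, by a direct normalization.
The data of a special instanton determine a binary quadratic form. We choose coordinates in which this form is a multiple of $xy$,
and in which two of the coefficient vectors of the data are the standard basis of $\bbC^2$.
This fixes four coordinates, and expresses two more through the rest, each by one linear equation.
The remaining coordinates are free. The remaining symmetry only rescales them and interchanges them in pairs,
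so its invariants can be written down at once.

The only input about instantons is the construction of the moduli space in \cite{ST}, which is also the starting point of \cite{H}.
The fixed point estimates, the no-name lemma, the invariant theory of matrices and the Severi--Brauer varieties are not needed,
and all $n$ are treated together.

The general technique is the classical slice method; cf.\ \cite[Section 3]{CS}. Using a quadratic covariant to pass from $\SL_2$ to the normalizer
of a torus is an idea familiar from the work of Katsylo on binary forms \cite{K}. Closest to our setting, Ma \cite[Section 4.2]{Ma} uses a
transvectant to reduce the action of $\PGL_2 \times \PGL_2$ on curves of bidegree $(1,6)$ to one of $\bbC^* \rtimes \bbZ/2$.
What we add is a particular slice, and a chart of the Grassmannian compatible with it, which make this method work for all special instantons at once.

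Sections \ref{sec:instantons} and \ref{sec:moduli} fix the definitions and state the description of the moduli space from \cite{ST},
in the formulation of \cite[Section 3]{H}. The whole proof is contained in Section \ref{sec:rationality}.

\section{Special instanton bundles} \label{sec:instantons}

Throughout, $n \geq 1$ and $k \geq 1$ are integers, $\bbP := \bbP^{2n+1}$ is the complex projective space,
and $V$, $W$ are complex vector spaces of dimension $2$. We abbreviate
\begin{equation*}
  R := S^n V \otimes W \qquad\text{and}\qquad m := 2n+k.
\end{equation*}
A \emph{$(k+1)$-instanton bundle} on $\bbP$ is the cohomology of a complex
\begin{equation*}
  \calO_{\bbP}(-1)^{k+1} \longto[i] \calO_{\bbP}^{2n+2k+2} \longto[p] \calO_{\bbP}(1)^{k+1}
\end{equation*}
in which $i$ is injective and $p$ is surjective on every fiber. For the equivalent cohomological definition, see \cite{OS} and \cite[Section 2]{H}.

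Let $b: R^{\dual} \to H^0(\bbP, \calO_{\bbP}(1))$ be an isomorphism. Dualizing the multiplication map $S^k V \otimes R \to S^{n+k} V \otimes W$,
and then applying $b$, we obtain a matrix of linear forms
\begin{equation*}
  p_b: (S^{n+k} V \otimes W)^{\dual} \otimes \calO_{\bbP} \longto (S^k V)^{\dual} \otimes \calO_{\bbP}(1).
\end{equation*}
\begin{defn}
  A $(k+1)$-instanton bundle is \emph{special} if it arises, up to isomorphism, from a complex as above with $p = p_b$ for some $b$.
\end{defn}

\section{The moduli space} \label{sec:moduli}

Once homogeneous coordinates on $\bbP$ are fixed, an isomorphism $b$ is the same as a basis of $R$.
These bases form an open subset $\mathcal{B} \cong \GL(R)$ of $R^{2n+2}$. Given $b$, the image of $i$ is encoded by a linear subspace
$U \subseteq (S^m V)^{\dual}$ of dimension $k+1$. Let $\Gamma$ be the Grassmannian of all subspaces of this dimension. The group
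\begin{equation*}
  G := \GL(V) \times \GL(W) \qquad\text{acts naturally on}\qquad Y := R^{2n+2} \times \Gamma.
\end{equation*}
The kernel $Z = \{ (\lambda \, \id_V, \lambda^{-n} \id_W) : \lambda \in \bbC^* \}$ of $G \to \GL(R)$ acts trivially on $Y$.
The quotient $G_n := G/Z$ is a closed subgroup of $\GL(R)$. So we have a homogeneous variety $X_n := G_n \backslash \mathcal{B}$,
and over it the Grassmannian bundle $G_n \backslash (\mathcal{B} \times \Gamma)$.

\begin{thm}[{Spindler--Trautmann \cite[Theorem 6.3 and 3.7]{ST}}]
  The special $(k+1)$-instanton bundles on $\bbP$ have a coarse moduli space $M_{\bbP}(k+1)$, which is a non-empty open subvariety of
  $G_n \backslash (\mathcal{B} \times \Gamma)$.
\end{thm}

The open condition is that each nonzero element of $U$ induces an injective map $S^n V \to (S^{n+k} V)^{\dual}$.
It will play no role, since we only use the resulting description of the function field:
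\begin{equation} \label{eq:field}
  \bbC \big( M_{\bbP}(k+1) \big) = \bbC(Y)^G.
\end{equation}

\section{Rationality} \label{sec:rationality}

We write points of $Y$ as $(u, v, r_1, \ldots, r_{2n}, U)$, with $u, v, r_l \in R$ and $U \in \Gamma$.
Choose bases $x, y$ of $V$ and $e, f$ of $W$. Define linear coordinates $a_i, b_i$ on $R$ by
\begin{equation*}
  r = \sum_{i=0}^n \binom{n}{i} \big( a_i(r) \, x^{n-i} y^i \otimes e + b_i(r) \, x^i y^{n-i} \otimes f \big).
\end{equation*}
The monomials $z_i := x^{m-i} y^i$ with $0 \leq i \leq m$ form a basis of $S^m V$.
Let $\Gamma^0 \subseteq \Gamma$ be the affine chart where the annihilator $U^{\perp} \subseteq S^m V$ has a basis of the form
\begin{equation*}
  z_i + \sum_{j=n}^{n+k} c_{i,j} z_j, \qquad i < n \text{ or } i > n+k.
\end{equation*}
Then $Y^0 := R^{2n+2} \times \Gamma^0$ is an affine space, open in $Y$. Its coordinates are the $a_i, b_i$ on each copy of $R$, and the $c_{i,j}$.

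Let $H \subseteq G$ consist of all $(\alpha, \beta)$ that fix $x^n \otimes e + y^n \otimes f$, and for which $\alpha$ preserves the line
$\bbC xy \subseteq S^2 V$. The latter means that $\alpha$ is diagonal or antidiagonal, and each such $\alpha$ occurs with exactly one $\beta$.
So $H$ is reductive of dimension $2$. It is generated by $Z$ and the elements
\begin{align*}
  h_t &: (x, y, e, f) \longmapsto (x, ty, e, t^{-n} f), \qquad t \in \bbC^*,\\
  \sigma &: (x, y, e, f) \longmapsto (y, x, f, e).
\end{align*}
We call two coordinates $(A, B)$ a \emph{pair of weight $d$} if $\sigma$ interchanges them, and $h_t$ multiplies them by $t^d$ and $t^{-d}$, respectively.

\begin{lemma} \label{lemma:pairs}
  The group $H$ preserves $Y^0$, and the coordinates of $Y^0$ fall into pairs. Namely, $(a_i, b_i)$ is a pair of weight $i$ on each copy of $R$,
  and $(c_{i,j}, c_{m-i,m-j})$ with $i < n$ is a pair of weight $j-i$.
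\end{lemma}
\begin{proof}
  The vectors $x^{n-i} y^i \otimes e$ and $x^i y^{n-i} \otimes f$ are interchanged by $\sigma$, and $h_t$ multiplies them by $t^i$ and $t^{-i}$.
  For $\Gamma^0$, use $h_t z_i = t^i z_i$ and $\sigma z_i = z_{m-i}$, and note that $j \mapsto m-j$ preserves $\{n, \ldots, n+k\}$.
\end{proof}

Denote by $[\ ,\ ]$ the alternating forms on $V$ and on $W$ with $[x,y] = [e,f] = 1$. There is a unique bilinear map $q: R \times R \to S^2 V$ with
\begin{equation*}
  q( \ell_1^n \otimes w_1, \, \ell_2^n \otimes w_2) = [\ell_1, \ell_2]^{n-1} \, [w_1, w_2] \, \ell_1 \ell_2
\end{equation*}
for all $\ell_i \in V$ and $w_i \in W$, because the right hand side is homogeneous of degree $n$ in each $\ell_i$ and linear in each $w_i$.
In classical language, $q$ is a transvectant. For $g = (\alpha, \beta) \in G$, the definition gives
\begin{equation} \label{eq:covariant}
  q(gu, gv) = (\det \alpha)^{n-1} (\det \beta) \cdot (S^2 \alpha) \big( q(u,v) \big).
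\end{equation}

\begin{defn}
  A point of $Y^0$ is in \emph{normal form} if
  \begin{itemize}
   \item[i)] $a_0(u) = b_0(u) = 1$ and $a_n(u) = b_n(u) = 0$,
   \item[ii)] $q(u,v)$ is a nonzero multiple of $xy$, and
   \item[iii)] $a_{n-1}(u) \, b_{n-1}(u) \neq 0$.
  \end{itemize}
  These points form a locally closed subvariety $S \subseteq Y^0$.
\end{defn}

Condition i) says that the coefficients of $x^n$ and $y^n$ in $u$, which are vectors in $W$, equal $e$ and $f$.
Let $\pi: Y^0 \to \bbA^{2N}$ be the projection that forgets the three pairs
\begin{equation*}
  \big( a_0(u), b_0(u) \big), \qquad \big( a_n(u), b_n(u) \big), \qquad \big( a_n(v), b_n(v) \big).
\end{equation*}
Here $2N = \dim Y - 6 = (2n+2)^2 + 2n(k+1) - 6$.

\begin{lemma} \label{lemma:open}
  The projection $\pi$ maps $S$ isomorphically onto a non-empty affine open subset of $\bbA^{2N}$.
\end{lemma}
\begin{proof}
  Every $u \in R$ satisfies
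  \begin{align*}
    q(u, x^n \otimes f) & = (-1)^{n-1} \big( a_{n-1}(u) \, x^2 + a_n(u) \, xy \big),\\
    q(u, y^n \otimes e) & = - \big( b_{n-1}(u) \, y^2 + b_n(u) \, xy \big).
  \end{align*}
  Indeed, by linearity we may take $u = (\lambda x + \mu y)^n \otimes (\xi e + \eta f)$. Then $a_i(u) = \xi \lambda^{n-i} \mu^i$ and
  $b_i(u) = \eta \lambda^i \mu^{n-i}$, and both formulas are instances of the definition of $q$.

  Now impose i), and write
  \begin{equation*}
    v = v' + b_n(v) \, x^n \otimes f + a_n(v) \, y^n \otimes e.
  \end{equation*}
  A point of $\bbA^{2N}$ then determines everything except $a_n(v)$ and $b_n(v)$; in particular, it determines $u$ and $v'$. We have
  \begin{equation*}
    q(u,v) = q(u,v') + (-1)^{n-1} a_{n-1}(u) \, b_n(v) \, x^2 - b_{n-1}(u) \, a_n(v) \, y^2.
  \end{equation*}
  Under iii), the coefficients of $x^2$ and $y^2$ therefore vanish for exactly one choice of $b_n(v)$ and $a_n(v)$, given by regular functions.
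  So $S$ is a graph over the locus in $\bbA^{2N}$ where three polynomials are nonzero: $a_{n-1}(u)$, $b_{n-1}(u)$, and the coefficient of $xy$ in $q(u,v')$.

  None of the three vanishes identically. The first two are coordinates on $\bbA^{2N}$, or the constant $1$ if $n=1$.
  The third takes the value $1$ for $u = x^n \otimes e + y^n \otimes f$ and $v' = y^n \otimes f$.
\end{proof}

\begin{prop} \label{prop:slice}
  Restriction to $S$ is an isomorphism $\bbC(Y)^G \cong \bbC(S)^H$.
\end{prop}
\begin{proof}
  Lemma \ref{lemma:pairs} and \eqref{eq:covariant} show that $H$ preserves $S$.
  Conversely, suppose that $g = (\alpha, \beta) \in G$ maps some point of $S$ into $S$. We claim that $g \in H$.
  By ii) and \eqref{eq:covariant}, $\alpha$ preserves $\bbC xy$. Multiplying $g$ by an element of $H$, we may thus assume $\alpha = \id_V$.
  Then i) forces $\beta(e) = e$ and $\beta(f) = f$, which proves the claim.

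  Hence the non-empty fibers of the map $G \times S \to Y$, $(g,s) \mapsto gs$, are the orbits of the free action $h \cdot (g,s) := (g h^{-1}, hs)$ of $H$.
  As $H$ is reductive and $G \times S$ is affine, this free action has a geometric quotient. We obtain an injective morphism
  \begin{equation*}
    (G \times S)/H \longto Y.
  \end{equation*}
  By Lemma \ref{lemma:open}, its source is irreducible of dimension
  \begin{equation*}
    8 + (\dim Y - 6) - 2 = \dim Y.
  \end{equation*}
  An injective morphism between irreducible complex varieties of equal dimension is birational, so $\bbC(Y) = \bbC(G \times S)^H$.
  Now take invariants under $G$, which acts on $G \times S$ by left multiplication on the first factor and commutes with $H$.
  Since $\bbC(G \times S)^G = \bbC(S)$, the result follows.
\end{proof}

By Lemma \ref{lemma:pairs}, the coordinates of $\bbA^{2N}$ form pairs $(A_j, B_j)$ of weights $d_j$, for $1 \leq j \leq N$. We number them so that
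\begin{equation*}
  (A_1, B_1) = \big( a_1(r_1), b_1(r_1) \big) \qquad\text{and}\qquad (A_2, B_2) = \big( a_0(r_1), b_0(r_1) \big).
\end{equation*}
In particular, $d_1 = 1$. Put
\begin{equation*}
  P := A_1 B_1 \qquad\text{and}\qquad T_j^{\pm} := \frac{A_j}{A_1^{d_j}} \pm \frac{B_j}{B_1^{d_j}} \quad\text{for } 2 \leq j \leq N.
\end{equation*}

\begin{thm} \label{mainthm}
  The moduli space $M_{\bbP}(k+1)$ is rational for all $n \geq 1$ and $k \geq 1$. More precisely, its function field $\bbC(S)^H$ is generated by the
  $2N - 1 = (2n+2)^2 + 2n(k+1) - 7$ algebraically independent functions
  \begin{equation} \label{eq:parameters}
    P, \qquad T_j^+, \qquad T_2^- T_j^- \qquad (2 \leq j \leq N).
  \end{equation}
\end{thm}
\begin{proof}
  The function field is $\bbC(S)^H$ by \eqref{eq:field} and Proposition \ref{prop:slice}, and $\bbC(S) = \bbC(A_1, B_1, \ldots, A_N, B_N)$ by Lemma \ref{lemma:open}.

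  The $2N$ functions $A_1$, $P$, $T_j^{\pm}$ also generate $\bbC(S)$, so they are algebraically independent.
  The element $h_t$ multiplies $A_1$ by $t$ and fixes the others. Therefore the field of functions invariant under all $h_t$ is
  \begin{equation*}
    L := \bbC( P, T_2^{\pm}, \ldots, T_N^{\pm}).
  \end{equation*}
  As $Z$ acts trivially, $\bbC(S)^H = L^{\sigma}$.

  The involution $\sigma$ fixes $P$ and each $T_j^+$, and changes the sign of each $T_j^-$.
  So it fixes the subfield $K \subseteq L$ generated by \eqref{eq:parameters}, but not all of $L$.
  Since $L = K(T_2^-)$ and $(T_2^-)^2 \in K$, we conclude that $[L:K] = 2$ and $L^{\sigma} = K$.
  In particular, $K$ has transcendence degree $2N-1$, and its $2N-1$ generators are algebraically independent.
\end{proof}

\begin{rem}
  The same proof with the factor $\Gamma$ omitted shows that $\bbC(X_n)$ is generated by those functions in \eqref{eq:parameters}
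  which do not involve the $c_{i,j}$. Hence $X_n$ is rational, and $M_{\bbP}(k+1)$ is birational over $X_n$ to $X_n \times \bbA^{2n(k+1)}$.
  This recovers the conclusions of both steps of the proof in \cite{H}.
\end{rem}

\begin{rem}
  The congruence $m \equiv k \bmod 2$ is what allows \cite{H} to apply \cite[Proposition 2.2]{HN}.
  Here it appears in Lemma \ref{lemma:pairs}: it provides a block of $k+1$ consecutive monomials of degree $m$ that is symmetric in $x$ and $y$.
\end{rem}

\begin{rem}
  For odd $k$, there is no Poincar\'e family over $\bbP \times M_{\bbP}(k+1)$ by \cite[Theorem 8.2]{ST}.
  This is consistent with the above, because the normal form of a general special instanton is unique only up to $H$.
  To recover one from the parameters \eqref{eq:parameters}, one can set $A_1 = 1$, but one then has to choose a square root of the parameter $(T_2^-)^2$.
\end{rem}

\end{document}
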